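# Doubling measures with critical exponents and optimal constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** A complete doubling metric space carries a $t$-homogeneous measure for every $t$ above its Assouad dimension, but not always at the critical exponent. We give a necessary and sufficient condition valid for every $t>0$, and determine the best homogeneity constant up to a factor depending only on $t$. The condition is equivalent to being a subset of an Ahlfors $t$-regular space. We also determine, up to constant factors, how small the packing dimension of a homogeneous measure can be in terms of its homogeneity constant. Finally, we prove a two-sided endpoint theorem and answer a question of Käenmäki and Lehrbäck.

## 1. Introduction

Metric spaces have at least two points and balls are closed. Measures on a space are Borel, and positive and finite on balls. A set is *$r$-separated* if its distinct points are at distance at least $r$. The Assouad dimension $\dim_A X$ is the infimum of the $\alpha\ge 0$ for which there is $A$ such that

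$$\text{every $r$-separated subset of a ball of radius $R\ge r$ has at most }A(R/r)^\alpha\text{ points.}\tag{1}$$

The space is doubling exactly when $\dim_A X<\infty$. A measure $\mu$ is *$(K,t)$-homogeneous* if

$$\mu(B(x,R))\le K(R/r)^t\mu(B(x,r))\qquad(x\in X,\ 0<r\le R),$$

and *$t$-homogeneous* if this holds for some $K$. A measure is doubling exactly when it is $t$-homogeneous for some $t$. Let $K_t(X)\in[1,\infty]$ be the infimum of the $K$ for which $X$ carries a $(K,t)$-homogeneous measure.

We call $\mu$ *$s$-decaying* if, for some $C$,

$$\mu(B(x,r))\le C(r/R)^s\mu(B(x,R))\qquad(x\in X,\ 0<r\le R<\operatorname{diam}X).$$

The supremum of such $s$ is $\dim_L\mu$. The lower dimension $\dim_LX$ is the supremum of the $s$ for which, for some $c>0$ and the same range of $x,r,R$, at least $c(R/r)^s$ balls of radius $r$ are needed to cover $B(x,R)$.

### Previous results

Let $X$ be complete and doubling.

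* Vol'berg and Konyagin [VK] in the compact case, and Luukkainen and Saksman [LS] in general, proved that $K_t(X)<\infty$ for $t>\dim_AX$. They also obtained $n$-homogeneous measures on closed subsets of $\mathbb R^n$. Existence can fail at $t=\dim_AX$ [VK, KL].
* Käenmäki, Rajala and Suomala [KRS] gave a proof using nested cubes. They showed that a doubling measure can be carried by a set of arbitrarily small packing dimension, improving Wu's result [W] for Hausdorff dimension.
* Bylund and Gudayol [BG] obtained measures that are both $s$-decaying and $t$-homogeneous when $s<\dim_LX$ and $t>\dim_AX$. At the lower endpoint alone, Dąbrowski and Villa [DV] constructed doubling Frostman measures with almost monotone density on lower content regular compact subsets of $\mathbb R^n$.
* Noncritical Assouad and lower dimensions of measures are prescribed in [HMZ, S]. Hausdorff and packing dimensions of doubling measures on Ahlfors regular spaces are prescribed in [BS, B].

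### New results

Define

$$P_t(X)=\sup\sum_i(\rho_i/R)^t.$$

The supremum runs over all balls $B(x,R)$ and all finite families of points $x_i\in B(x,R)$ and radii $0<\rho_i\le R$ with $d(x_i,x_j)>\rho_i+\rho_j$ for $i\ne j$. Unlike in (1), the radii need not be equal.

A space $Y$ is *Ahlfors $t$-regular* if it carries a measure $\sigma$ with $\sigma(B(y,\rho))\asymp\rho^t$ for $y\in Y$ and $0<\rho<\operatorname{diam}Y$.

**Theorem 1.** *Let $X$ be a complete metric space and $t>0$. The following are equivalent.*

(a) *$X$ carries a $t$-homogeneous measure.*

(b) *$P_t(X)<\infty$.*

(c) *$X$ is isometric to a subset of an Ahlfors $t$-regular space.*

*Moreover,*
$$3^{-t}P_t(X)\le K_t(X)\le 16\cdot10^{6t}P_t(X).\tag{2}$$

This decides the critical case $t=\dim_AX$. It also sharpens the classical existence theorem above the critical exponent.

**Corollary.** *Let $X$ be complete.*

(i) *If (1) holds and $0<\varepsilon\le1$, then $K_{\alpha+\varepsilon}(X)\le32\cdot10^{6(\alpha+\varepsilon)}A/\varepsilon$. The order $1/\varepsilon$ is optimal.*

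(ii) *Every closed subspace $E\subset X$ satisfies $K_t(E)\le16(3\cdot10^6)^tK_t(X)$.*

The estimates in [KRS] give a measure of packing dimension $O(p\log(1/p))$ and doubling constant $O(p^{-4})$ as $p\to0$. We obtain the optimal relation between dimension and constant, at every fixed exponent above the critical one.

Recall that $X$ is *uniformly perfect* if there is $\lambda\in(0,1)$ such that $B(x,r)\setminus B(x,\lambda r)\ne\emptyset$ whenever $B(x,r)\ne X$.

**Theorem 2.** *Let $X$ be complete and doubling, and let $t>\dim_AX$. There are $c,C>0$, depending only on $X$ and $t$, with the following properties.*

(i) *For every $K\ge C$, some $(K,t)$-homogeneous measure on $X$ is carried by a set of packing dimension at most $C(\log K)/K$.*

(ii) *If $X$ is uniformly perfect and $\mu$ is $(K,t)$-homogeneous, then every Borel set of positive measure has Hausdorff dimension at least $c(\log K)/K$.*

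The next theorem allows both exponents in the Bylund–Gudayol theorem to be critical at once. Let $\mathcal H^s_\infty(E)$ be the infimum of $\sum\rho_i^s$ over countable covers of $E$ by balls of radii $\rho_i>0$.

**Theorem 3.** *Let $X$ be complete and $0<s\le t$. Then $X$ carries a measure that is both $s$-decaying and $t$-homogeneous if and only if $P_t(X)<\infty$ and, for some $c_0>0$,*
$$\mathcal H^s_\infty(B(x,R))\ge c_0R^s\qquad(x\in X,\ 0<R<\operatorname{diam}X).\tag{3}$$
*If in addition $t>\dim_AX$, then for every $\varepsilon>0$ such a measure can be chosen to be carried by a set of packing dimension at most $s+\varepsilon$.*

Käenmäki and Lehrbäck [KL, Introduction] asked whether the lower dimension of a space can fail to be attained by a measure. It can.

**Theorem 4.** *There is a compact $X\subset\mathbb R$ such that $\dim_L\mu<\dim_LX$ for every finite measure $\mu$ with support $X$.*

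We use a tree of nets as in [KRS], where the idea of favouring a central child also appears. Moving mass from heavy points to light neighbours is the idea of [VK], also used in [BG, DV]. The new ingredient is that each vertex holds a reserve, proportional to a discrete packing premeasure, which covers the needs of all its descendants. Lemma 5 shows that these reserves can be maintained with no loss in the exponent.

## 2. The tree

Assume that $X$ is complete and $P=P_t(X)<\infty$. Taking equal radii $r/3$ shows that (1) holds with $\alpha=t$ and $A=3^tP$.

If $X$ is bounded, rescale so that $\operatorname{diam}X=1/2$ and use the levels $k\ge0$. Otherwise use all levels $k\in\mathbb Z$.

Fix $o\in X$ and $b\ge16$, and put $r_k=b^{-k}$. Let $V_k$ be a maximal $r_k$-separated set containing $o$. We regard the $V_k$ as disjoint sets of vertices, and write $r(v)=r_k$ for $v\in V_k$.

For $w\in V_{k+1}$ choose a nearest point $\hat w\in V_k$, called its *parent*. Thus $d(w,\hat w)<r_k$. Every vertex counts as its own descendant. For $v\in V_k$ we have:

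* **(T1)** Every descendant of $v$ lies in $B(v,2r_k)$.
* **(T2)** Every vertex of level at least $k$ in $B(v,r_k/3)$ is a descendant of $v$.

(T1) follows by summing a geometric series. (T2) is clear at level $k$. For a deeper vertex, its ancestor in $V_{k+1}$ lies within $r_k/3+2r_{k+1}<r_k/2$ of $v$, and so has parent $v$. In particular, every vertex has a child.

Put $N(v)=V_k\cap B(v,6r_k)$. For a function $f$ on vertices, write $f(E)=\sum_{v\in E}f(v)$. Define

$$W(v)=\sup\Big\{\sum_{u\in E}r(u)^t:\ E\text{ is a finite antichain of descendants of }v\Big\},\qquad \Lambda=48^tP.$$

Then, for every vertex $v$, every $x\in X$ and every level $k$,

$$W(v)\ge r(v)^t,\qquad W(v)\ge\sum_{\hat w=v}W(w),\qquad W\big(V_k\cap B(x,6r_k)\big)\le\Lambda r_k^t.\tag{4}$$

The first two inequalities are immediate. For the third, choose a finite antichain below each vertex of $V_k\cap B(x,6r_k)$. Their union is an antichain in $B(x,8r_k)$. By (T2), incomparable vertices satisfy $d(u,u')>r(u)/6+r(u')/6$. The definition of $P$ now gives the bound.

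It follows that $V_k\cap B(x,6r_k)$ has at most $\Lambda$ elements. Note that $\Lambda$ does not depend on $b$.

## 3. The construction

Put $\Theta=2b^t$, and fix

$$0<\kappa\le\frac1{8\Theta\Lambda},\qquad\delta=4\kappa\Lambda\le\frac14.$$

A pair of positive functions $(M,m)$ on $V_k$ is *admissible* if, for every $v\in V_k$:

* **(A1)** $M(v)\ge m(v)W(v)$.
* **(A2)** $\kappa M(N(v))\le m(v)r_k^t$.
* **(A3)** $m(u)\le\Theta m(v)$ for all $u\in N(v)$.

Here $M(v)$ is the mass at $v$ and $m(v)W(v)$ is its reserve. By (4), the pair $(W,1)$ is admissible.

A *splitting* of an admissible pair is a function $\nu$ on $V_{k+1}$ with

$$\sum_{\hat w=v}\nu(w)=M(v),\qquad\nu(w)\ge m(\hat w)W(w).$$

**Lemma 5.** *Given an admissible pair on $V_k$ and a splitting $\nu$, there is an admissible pair on $V_{k+1}$, also written $(M,m)$, with the following properties.*

* **(B1)** $m(w)=\max\{m(\hat w),\,2\kappa\,\nu(N(w))\,r_{k+1}^{-t}\}$, *and* $m(w)\le\Theta m(\hat w)$.
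* **(B2)** *There are numbers $\tau(u,w)\ge0$ for $u,w\in V_{k+1}$, vanishing unless $u\in N(w)$, such that*
$$\sum_w\tau(u,w)=\nu(u),\qquad\sum_u\tau(u,w)=M(w),\qquad\tau(u,u)\ge(1-\delta)\nu(u).$$
* **(B3)** $M(w)\le\max\{\nu(w),\,\delta\,\nu(N(w))\}$.

*Proof.* Write $r=r_{k+1}$. Define $m$ on $V_{k+1}$ by the formula in (B1), and put $T(w)=m(w)W(w)$.

Let $u\in N(w)$. The parent of any $z\in N(u)$ lies within $2r_k+12r\le6r_k$ of $\hat w$. Hence $\hat u\in N(\hat w)$ and $\nu(N(u))\le M(N(\hat w))$. By (A3) and (A2), both terms in the maximum defining $m(u)$ are at most $\Theta m(\hat w)$. Thus

$$m(u)\le\Theta m(\hat w)\le\Theta m(w)\qquad(u\in N(w)).$$

This proves (A3) at level $k+1$ and completes (B1). Together with (4), it gives

$$T(N(w))\le\Theta\Lambda\,m(w)r^t\le\frac{m(w)r^t}{8\kappa}.\tag{5}$$

Call $w$ *poor* if $\nu(w)<T(w)$, and *rich* if $\nu(w)\ge2T(w)$. If $w$ is poor, the definition of a splitting forces $m(w)>m(\hat w)$. Therefore

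$$m(w)r^t=2\kappa\,\nu(N(w)).\tag{6}$$

By (5), $T(N(w))\le\nu(N(w))/4$. Consequently the rich vertices of $N(w)$ carry at least half of $\nu(N(w))$.

Simultaneously, let each poor $w$ collect the amount $T(w)-\nu(w)$ from the rich vertices $u\in N(w)$, in proportion to $\nu(u)$. By (6), the fraction of $\nu(u)$ taken by $w$ is at most

$$\frac{2T(w)}{\nu(N(w))}=\frac{4\kappa W(w)}{r^t}.$$

Summing over $w\in N(u)$ and using (4), we see that a rich vertex loses at most the fraction $4\kappa\Lambda=\delta$ of its mass.

Let $M$ be the resulting mass. Let $\tau$ record the transfers, with $\tau(u,u)$ the part of $\nu(u)$ that stays at $u$. Then (B2) holds.

Poor vertices now have mass exactly $T$, rich vertices retain at least $T$, and the other vertices are unchanged. This proves (A1). Only poor vertices gain mass, and for them (6) and (4) give $M(w)\le2\kappa\Lambda\,\nu(N(w))$. This proves (B3).

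Finally, $M\le\nu+T$. By (B1) and (5),

$$\kappa M(N(w))\le\tfrac12m(w)r^t+\tfrac18m(w)r^t,$$

which proves (A2). ∎

A *rule* is a formula $\nu(w)=p(w)M(\hat w)+p'(w)m(\hat w)$, with fixed real coefficients, that gives a splitting of every admissible pair.

**Lemma 6.** *For every rule there are admissible pairs on all levels such that (B1)–(B3) hold between consecutive levels, with $\nu$ given by the rule.*

*Proof.* If $X$ is bounded, start from $(W,1)$ at level $0$ and iterate Lemma 5.

If $X$ is unbounded, start at level $-n$ instead. Multiply $M,m,\nu,\tau$ by a common constant so that $m=1$ at the vertex $o\in V_0$. By (T2), any fixed vertex $v$ has a common ancestor with this vertex. Since $m(\hat w)\le m(w)\le\Theta m(\hat w)$, the value $m(v)$ stays in a compact subset of $(0,\infty)$ as $n\to\infty$. By (A1) and (A2), so does $M(v)$. Each value of $\nu$ and $\tau$ is therefore bounded.

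Pass to a diagonal subsequence. Each required relation is a closed condition on finitely many values, so it holds in the limit. ∎

Fix such a system. For $v\in V_k$ and $w\in V_{k+1}$, put

$$q(v,w)=M(v)^{-1}\sum_{\hat u=v}\tau(u,w).$$

These are the transition probabilities of a Markov chain $(Z_k)$ with $Z_k\in V_k$, and $\sum_vM(v)q(v,w)=M(w)$. The step from level $j$ has length at most $r_j+6r_{j+1}$, and

$$\sum_{j\ge k}(r_j+6r_{j+1})=\frac{b+6}{b-1}\,r_k\le2r_k.\tag{7}$$

By completeness the chain converges to a point $Z_\infty\in X$. The measure

$$\mu(E)=\sum_{v\in V_k}M(v)\,\mathbb P(Z_\infty\in E\mid Z_k=v)$$

does not depend on $k$. By (7), for $v\in V_k$, $x\in X$ and $R>0$,

$$M(v)\le\mu(B(v,2r_k)),\qquad\mu(B(x,R))\le M\big(V_k\cap B(x,R+2r_k)\big).\tag{8}$$

In particular, balls have positive finite measure.

**Proposition 7.** *For every rule, $\mu$ is $\big((3b^2)^t/\kappa,\ t\big)$-homogeneous.*

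*Proof.* Let $x\in X$ and $0<r\le R$. If $X$ is bounded, it suffices to consider $R\le1$. Choose levels $j\le k$ with

$$r_{j+1}<R\le r_j,\qquad3r_k\le r<3r_{k-1}.$$

Take $w\in V_k$ with $d(x,w)<r_k$, and let $v$ be its ancestor in $V_j$. Then $d(x,v)\le3r_j$, and $m(w)\ge m(v)$ by (B1). Using (8), (A1) and (A2),

$$\mu(B(x,r))\ge M(w)\ge m(v)r_k^t\ge\kappa\Big(\frac{r_k}{r_j}\Big)^tM(N(v))\ge\kappa\Big(\frac{r_k}{r_j}\Big)^t\mu(B(x,R)).$$

Since $r_j/r_k\le3b^2R/r$, the claim follows. ∎

## 4. Proofs of Theorem 1 and the Corollary

**(a)⇒(b).** Let $\mu$ be $(K,t)$-homogeneous, and take a family as in the definition of $P_t$. The balls $B(x_i,\rho_i)$ are disjoint subsets of $B(x,2R)$, and $B(x,2R)\subset B(x_i,3R)$. Hence

$$\mu(B(x,2R))\ge\sum_i\mu(B(x_i,\rho_i))\ge K^{-1}\mu(B(x,2R))\sum_i\Big(\frac{\rho_i}{3R}\Big)^t.$$

This proves the first inequality in (2). Completeness was not used.

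**(b)⇒(a).** Use the rule that divides $M(v)$ among the children of $v$ in proportion to $W$. It gives a splitting by (A1) and (4). Take $b=16$ and $\kappa=1/(8\Theta\Lambda)$. Proposition 7 gives

$$K_t(X)\le16(144\,b^3)^tP\le16\cdot10^{6t}P.$$

**(c)⇒(b).** An Ahlfors $t$-regular measure on $Y\supset X$ is $t$-homogeneous. Hence $P_t(X)\le P_t(Y)<\infty$.

**(b)⇒(c).** Take $b=16$. We first find functions $F,e$ on the vertices such that, for $v\in V_k$,

$$W(v)\le F(v)\le W(v)+r_k^t,\qquad F(v)=e(v)+\sum_{\hat w=v}F(w),\qquad e(v)\in\{0\}\cup[r_{k+1}^t,\,2\Lambda r_k^t].$$

Start with $F=W$ on an initial level. Given $F(v)$, the surplus $F(v)-\sum_{\hat w=v}W(w)$ lies in $[0,2\Lambda r_k^t]$. Set $F(w)=W(w)$ for the children of $v$. If the surplus is at least $r_{k+1}^t$, let $e(v)$ equal the surplus. Otherwise put $e(v)=0$ and add the surplus to $F(w)$ for one child.

For bounded $X$, start at level $0$. For unbounded $X$, start at level $-n$ and take a diagonal limit. This is possible because the conditions are closed and bound every value.

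For each $v$ with $e(v)>0$, let $C_v$ be a copy of $\{0,1\}^{\mathbb N}$. Give it the metric $r(v)2^{-n/t}$, where $n$ is the length of the common prefix. Let $\lambda_v$ be its uniform probability measure.

Let $Y$ be the disjoint union of $X$ and the sets $C_v$. Put $\pi(y)=v$ and $\ell(y)=r(v)$ for $y\in C_v$, and $\pi(y)=y$ and $\ell(y)=0$ for $y\in X$. For points not lying in a common $C_v$, define

$$d(y,y')=\ell(y)+d(\pi(y),\pi(y'))+\ell(y').$$

Since $\operatorname{diam}C_v=r(v)$, this defines a metric on $Y$. It extends the metric of $X$.

Consider the following random descent. At a vertex $u$, move to the child $w$ with probability $F(w)/F(u)$. With the remaining probability $e(u)/F(u)$, stop at a $\lambda_u$-random point of $C_u$. A descent that never stops ends at its limit in $X$.

Let $\sigma_v$ be $F(v)$ times the law of the endpoint of the descent from $v$. It is carried by $B_Y(v,3r(v))$. The measure

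$$\sigma=\sum_{v\in V_k}\sigma_v+\sum_{j<k}\ \sum_{u\in V_j,\ e(u)>0}e(u)\lambda_u$$

does not depend on $k$.

Let $x\in X$. The ball $B_Y(x,r_k/2)$ misses every $C_u$ of level less than $k$. Thus (4) gives

$$\sigma(B_Y(x,r_k/2))\le2\Lambda r_k^t,\qquad\sigma(B_Y(x,4r_k))\ge r_k^t.$$

In the bounded case, $\sigma$ is also finite and $\operatorname{diam}Y\le3$. In either case, $\sigma(B_Y(x,\rho))\asymp\rho^t$ for $0<\rho<2\operatorname{diam}Y$.

Now let $y\in C_v$, and recall that $e(v)\asymp r(v)^t$. If $\rho<r(v)$, then $B_Y(y,\rho)$ is a ball of $C_v$ and has measure comparable to $\rho^t$. If $\rho\ge r(v)$, the ball lies in $B_Y(v,2\rho)$ and contains $C_v$. When $\rho\ge2r(v)$, it also contains $B_Y(v,\rho/2)$. These inclusions give $\sigma(B_Y(y,\rho))\asymp\rho^t$ for $\rho<\operatorname{diam}Y$. Hence $Y$ is Ahlfors $t$-regular. ∎

**Proof of the Corollary.** Part (ii) follows from (2) and $P_t(E)\le P_t(X)$.

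For (i), take a family as in the definition of $P_{\alpha+\varepsilon}$. The centres with $2^{-n-1}R<\rho_i\le2^{-n}R$ are $2^{-n}R$-separated, so there are at most $A2^{n\alpha}$ of them. Therefore

$$P_{\alpha+\varepsilon}(X)\le\frac{A}{1-2^{-\varepsilon}}\qquad(\varepsilon>0).\tag{9}$$

This is at most $2A/\varepsilon$ when $\varepsilon\le1$, and (2) applies.

For optimality we use a variant of the counterexample in [VK]. Let $X\subset\{0,1,2\}^{\mathbb N}$ consist of the sequences in which a $2$ is followed only by $2$'s. Use the metric $2^{-n}$, where $n$ is the length of the common prefix. A word has fewer than $2^{l+1}$ extensions by $l$ letters, so (1) holds with $\alpha=1$.

For all $n\ge0$ and $w\in\{0,1\}^n$, assign the radius $2^{-n-2}$ to the point $w222\ldots$. Every finite subfamily is allowed in the definition of $P_{1+\varepsilon}$, with $R=1$. For $0<\varepsilon\le1$ we get

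$$P_{1+\varepsilon}(X)\ge\sum_{n\ge0}2^n2^{-(n+2)(1+\varepsilon)}\ge\frac1{16\varepsilon}.$$

By (2), $K_{1+\varepsilon}(X)\ge1/(144\varepsilon)$. ∎

## 5. Proof of Theorem 2

In the chain of Section 3, the possible successors of $v\in V_k$ lie in $B(v,2r_k)$. There are therefore at most $J=(6b)^tP$ of them.

Suppose each vertex $v$ has a set $S(v)$ of at most $g$ preferred children, where $g\ge1$. Call step $k$ *exceptional* if $Z_{k+1}\notin S(Z_k)$. Let $E_n$ count the exceptional steps with $0\le k<n$. The strong law for bounded martingale differences gives, almost surely,

$$E_n=\sum_{k=0}^{n-1}\mathbb P\big(Z_{k+1}\notin S(Z_k)\mid Z_k\big)+o(n).\tag{10}$$

**Lemma 8.** *Let $0<\beta\le1$. Suppose that $\limsup E_n/n<\beta$ almost surely, for every starting vertex in $V_0$. Then $\mu$ is carried by a $\sigma$-compact set of packing dimension at most*
$$\frac{\log g+\beta\,(1+\log(J/\beta))}{\log b}.$$

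*Proof.* Fix $v\in V_0$ and $n_0$. Consider the possible paths from $v$ with $E_n\le\beta n$ for all $n\ge n_0$. They form a compact set of paths, so their limits form a compact subset of $X$. For $n\ge n_0$, the number of their initial segments of length $n$ is at most

$$g^n\sum_{i\le\beta n}\binom niJ^i\le g^n(J/\beta)^{\beta n}\sum_{i=0}^n\binom ni\beta^i\le g^n(J/\beta)^{\beta n}\exp(\beta n).$$

By (7), this many balls of radius $2r_n$ cover the limits. The upper box dimension of the set of limits thus satisfies the stated bound. Take the union over $v$ and $n_0$. ∎

Now let $t>\dim_AX$, and fix $\alpha<t$ and $A$ satisfying (1). By (9), $P_t(X)<\infty$. Each vertex has at most $Ab^\alpha$ children, so

$$\sum_{\hat w=v}W(w)\le\theta\,r(v)^t,\qquad\text{where }\theta=A\Lambda b^{\alpha-t}\to0\text{ as }b\to\infty.\tag{11}$$

**Proof of (i).** Fix $b\ge21$ with $b^t\ge4$ and $\theta\le1/4$. For large $K$, put $\kappa=(3b^2)^t/K$. Then $\delta$ is a fixed multiple of $1/K$.

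For $v\in V_k$, let $v^*$ be a nearest point of $V_{k+1}$. Since $N(v^*)\subset B(v,7r_{k+1})$, (T2) shows that all vertices of $N(v^*)$ are children of $v$.

Use the following rule. Each child $w\ne v^*$ receives $m(v)W(w)$, and $v^*$ receives the rest of $M(v)$. This gives a splitting by (A1) and (4). By Proposition 7, $\mu$ is $(K,t)$-homogeneous.

Put $S(v)=\{v^*\}$ and $a(v)=m(v)r(v)^t/M(v)$. By (A1), $a(v)\le1$. By (11) and (B2),

$$q(v,v^*)\ge(1-\delta)(1-\theta a(v))\ge1-\delta-a(v)/4.\tag{12}$$

In particular, $M(v^*)\ge M(v)/2$. Also $\nu(N(v^*))\le M(v)$, so (B1) gives

$$a(v^*)\le\max\{2b^{-t}a(v),\,4\kappa\}\le\max\{a(v)/2,\,\delta\}.$$

After $j$ consecutive nonexceptional steps, the value of $a$ is therefore at most $2^{-j}+\delta$. Summing over the runs between exceptional steps gives

$$\sum_{k=0}^{n-1}a(Z_k)\le\delta n+2(E_n+1).$$

By (10) and (12), $E_n\le2\delta n+E_n/2+o(n)$ almost surely. Hence $\limsup E_n/n\le4\delta$. For large $K$, Lemma 8 with $g=1$ and $\beta=5\delta$ bounds the packing dimension by $C(\log K)/K$. ∎

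**Proof of (ii).** We use [KRS, Theorem 2.1]. For $0<\rho<1/7$, it gives nested Borel partitions $\mathcal Q_n$ of $X$, $n\ge0$, such that each $Q\in\mathcal Q_n$ has a point $x_Q$ with

$$B(x_Q,\rho^n/3)\subset Q\subset B(x_Q,2\rho^n).$$

Take $\rho=\lambda/12$, where $\lambda$ is the uniform perfectness constant. For all large $n$, each $Q\in\mathcal Q_n$ has diameter greater than $\lambda\rho^n/3=4\rho^{n+1}$. It therefore has at least two children.

By homogeneity, every child $Q'$ of $Q$ satisfies $\mu(Q')\ge\gamma\mu(Q)$, where

$$\gamma=\frac{(\rho/12)^t}{4K}\le\frac14.$$

The lightest child has relative mass $p\in[\gamma,1/2]$, and on this interval $p\log(1/p)\ge\gamma\log(1/\gamma)$.

Let $Q_n(x)$ be the member of $\mathcal Q_n$ containing $x$, and normalise $\mu$ on any one cube of large generation. The variables

$$\log\frac{\mu(Q_n(x))}{\mu(Q_{n+1}(x))}$$

lie in $[0,\log(1/\gamma)]$. Their conditional expectations given $\mathcal Q_n$ are at least $\gamma\log(1/\gamma)$. The martingale strong law gives

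$$\liminf_{n\to\infty}\frac{-\log\mu(Q_n(x))}{n}\ge\gamma\log(1/\gamma)\qquad\text{for $\mu$-a.e. }x.$$

Homogeneity bounds $\mu(B(x,\rho^n))/\mu(Q_n(x))$ independently of $x$ and $n$. Thus, almost everywhere,

$$\liminf_{r\to0}\frac{\log\mu(B(x,r))}{\log r}\ge\frac{\gamma\log(1/\gamma)}{\log(1/\rho)}\ge c\,\frac{\log K}{K}.$$

The mass distribution principle finishes the proof. ∎

## 6. Proof of Theorem 3

**Necessity.** Theorem 1 gives $P_t(X)<\infty$. Cover $B(x,R)$ by balls $B(x_i,\rho_i)$ that meet it. To prove (3), we may assume that all $\rho_i\le R$. Then

$$\mu(B(x_i,\rho_i))\le C(\rho_i/R)^s\mu(B(x,3R))\le C'(\rho_i/R)^s\mu(B(x,R)).$$

Summing over $i$ proves (3).

**Sufficiency for $s=t$.** Let $\mu$ be the $t$-dimensional Hausdorff measure defined using balls and their radii. For every $r\le R$, the ball $B(x,R)$ is covered by at most $P(3R/r)^t$ balls of radius $r$. Hence $\mu(B(x,R))\le3^tPR^t$. Together with (3), this shows that $\mu$ is Ahlfors $t$-regular, so it has both properties.

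**Sufficiency for $s<t$.** A *cutset* for $v$ is a set of descendants of $v$ meeting every infinite descending path from $v$. Let $H(v)$ be the infimum of $\sum_{u\in E}r(u)^s$ over such cutsets $E$. With $h=8^{-s}c_0$, we claim that

$$h\,r(v)^s\le H(v)\le r(v)^s,\qquad H(v)\le\sum_{\hat w=v}H(w).\tag{13}$$

Only the first inequality needs proof. Let $y\in B(v,r(v)/4)$. For large $l$, a point of $V_l$ nearest to $y$ is a descendant of $v$, by (T2). König's lemma, applied to the ancestors of these points, gives a descending path from $v$ that converges to $y$. By (T1), $d(y,u)\le2r(u)$ for each $u$ on this path. So for every cutset $E$, the balls $B(u,2r(u))$, $u\in E$, cover $B(v,r(v)/4)$. Now (3) proves the claim.

Choose $b$ so large that $\Lambda b^{-t}\le hb^{-s}$. Then choose $\kappa$ so small that $\delta\Lambda\le h$. By (4) and (13), each child $w$ of $v$ satisfies

$$W(w)/W(v)\le H(w)/H(v).$$

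Put $g=\lceil b^s/h\rceil$. Let $S(v)$ consist of $g$ children of $v$, or all of them if there are fewer. By (13), $H(S(v))\ge H(v)$. By (4), the sum of $W(w)/W(v)$ over all children is at most $1$. We can therefore choose numbers $p(w)$, summing to $1$ over the children of $v$, such that

$$\frac{W(w)}{W(v)}\le p(w)\le\frac{H(w)}{H(v)},\qquad p(w)=\frac{W(w)}{W(v)}\ \text{ if }w\notin S(v).$$

By (A1), the formula $\nu(w)=p(w)M(\hat w)$ is a rule. The resulting measure $\mu$ is $t$-homogeneous by Proposition 7.

To prove decay, put $f=M/H$. Then $\nu(u)\le f(\hat u)H(u)$ for every $u$. Vertices $u,w$ of the same level satisfy $H(u)/H(w)\le1/h$, and $\#N(w)\le\Lambda$. Thus (B3) and $\delta\Lambda\le h$ give

$$f(w)\le\max_{u\in N(w)}f(\hat u).$$

Iterate this inequality and use (7). For every $w\in V_k$ and every level $j\le k$, we obtain $v\in V_j$ with $d(v,w)\le2r_j$ and $f(w)\le f(v)$. By (13),

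$$M(w)\le h^{-1}(r_k/r_j)^sM(v).\tag{14}$$

Let $0<r\le R<\operatorname{diam}X$, and choose $j$ with $7r_j\le R<7r_{j-1}$. If $r>r_j$, the decay inequality holds with constant $(7b)^s$.

Otherwise choose $k\ge j$ with $r_{k+1}<r\le r_k$. By (8), $\mu(B(x,r))\le M(V_k\cap B(x,3r_k))$, a sum of at most $\Lambda$ terms. For each term, the vertex $v$ in (14) lies in $B(x,5r_j)$. So $M(v)\le\mu(B(x,R))$ by (8). Hence

$$\mu(B(x,r))\le\Lambda h^{-1}(7b^2)^s(r/R)^s\mu(B(x,R)),$$

and $\mu$ is $s$-decaying.

**Packing dimension.** Suppose that $t>\dim_AX$. Condition (3) implies $s\le\dim_AX$, so we are in the case $s<t$. By (11), (B2) and the choice of $p$, each step is exceptional with conditional probability at most $\theta+\delta$.

Fix $\beta\in(0,1]$ with $\beta t<\varepsilon$. For all large $b$, we can take $\kappa$ small enough that also $\theta+\delta<\beta$. By (10) and Lemma 8, $\mu$ is carried by a set of packing dimension at most

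$$\frac{\log\lceil b^s/h\rceil+\beta\big(1+\log((6b)^tP/\beta)\big)}{\log b}.$$

This tends to $s+\beta t<s+\varepsilon$ as $b\to\infty$. ∎

## 7. Proof of Theorem 4

We work in $\{\mathtt a,\mathtt b,\mathtt c,\mathtt d\}^{\mathbb N}$ with the metric $2^{-l}$, where $l$ is the length of the common prefix. Reading the letters as the base-$8$ digits $0,2,4,6$ embeds this space in $\mathbb R$. The Euclidean distance is comparable to the cube of the original distance. The embedding divides the lower dimensions of sets and measures by $3$, so it suffices to find an example in the sequence space.

For $n\ge1$, put

$$G_n=\{\mathtt a^j\mathtt b:0\le j<4n,\ j\ne n\},\qquad L_n=\{\mathtt a^{4n}u:u\in\{\mathtt a,\mathtt b,\mathtt c,\mathtt d\}^{4n}\}.$$

No word of $G_n\cup L_n$ is a prefix of another, and

$$\sum_{w\in G_n}2^{-|w|}<1-2^{-n-1},\qquad\sum_{w\in L_n}2^{-|w|}=1.\tag{15}$$

Let $X_n$ be the set of infinite concatenations of words of $G_n\cup L_n$. The set

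$$X=\{\mathtt{ccc}\ldots\}\cup\bigcup_{n\ge1}\mathtt c^{n-1}\mathtt d\,X_n$$

is compact. Call a word *$n$-complete* if it consists of $\mathtt c^{n-1}\mathtt d$ followed by finitely many words of $G_n\cup L_n$. Call it *complete* if it is $n$-complete for some $n$.

**The set satisfies $\dim_LX\ge1$.** Fix $0<s<1$, and choose $D$ with $\sum_{j=1}^D2^{-sj}\ge1$. Each $G_n\cup L_n$ contains a set $\mathcal C$ of words of length at most $8D$ with $\sum_{w\in\mathcal C}2^{-s|w|}\ge1$. Indeed, take $\{\mathtt a^j\mathtt b:0\le j<D\}$ if $n\ge D$, and take $L_n$ if $n<D$.

Let $N_n(l)$ be the number of prefixes of length $l$ of points of $X_n$. For $l\ge8D$,

$$N_n(l)\ge\sum_{w\in\mathcal C}N_n(l-|w|).$$

By induction, $N_n(l)\ge2^{s(l-8D)}$ for all $n$ and $l$.

Every prefix of a point of $X$ has one of two properties:

* It can be made complete by adding at most two letters.
* It ends in the second half of a word of some $L_n$. If $i$ letters of that word remain, then all $4^i$ continuations are allowed and complete.

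In both cases the prefix has at least $2^{s(l-2-8D)}$ allowed extensions by $l$ letters, for every $l$. Since balls are cylinders, $\dim_LX\ge s$. Letting $s\to1$ gives $\dim_LX\ge1$.

**Every measure satisfies $\dim_L\mu<1$.** Suppose instead that $\mu$ has support $X$ and is $s$-decaying for every $s<1$. Write $[v]$ for the cylinder of a word $v$. Decay with exponent $1/2$ gives a constant $C$ such that

$$\mu[v\mathtt a^{4n}]\le C4^{-n}\mu[v]$$

for all $n$ and all $n$-complete $v$. Fix $n$ with $C4^{-n}\le2^{-n-1}$. By (15), there is $s_0<1$ with $\sum_{w\in G_n}2^{-s_0|w|}\le1-2^{-n-1}$. For every $n$-complete $v$,

$$\sum_{w\in G_n}\mu[vw]\ge(1-2^{-n-1})\mu[v]\ge\sum_{w\in G_n}2^{-s_0|w|}\mu[v].$$

So some $w\in G_n$ satisfies $\mu[vw]\ge2^{-s_0|w|}\mu[v]$. The word $vw$ is again $n$-complete. Iterating from a fixed $v$ gives arbitrarily long words $u$ with $\mu[vu]\ge2^{-s_0|u|}\mu[v]$. Since $\mu[v]>0$, this contradicts $s$-decay for $s_0<s<1$. ∎
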